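# A short proof of the Pintz–Révész theorem on zero-free regions and the error in the prime number theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Révész extended to Beurling primes Pintz's sharp correspondence between zero-free regions and the error term in the prime number theorem. We give a short, self-contained proof of both directions. It uses no explicit formula, no zero-density theorem and no power sums. Both directions rest on the same application of Cauchy's formula.

## 1. Introduction

Fix a system of Beurling primes. The letter $n$ runs over its generalized integers, identified with their norms and counted with multiplicity. Their von Mangoldt and Möbius functions are $\Lambda$ and $\mu$. We assume Axiom A:
$$N(y):=\sum_{n\le y}1=\kappa y+O(y^\theta)\qquad(y\ge1),$$
where $\kappa>0$ and $0\le\theta<1$. Write $s=\sigma+it$ and $\langle t\rangle=|t|+2$. The function $\zeta(s)=\sum n^{-s}$ continues to $\sigma>\theta$, with only a simple pole at $1$. A *zero* always means a zero $\rho=\beta+i\gamma$ of $\zeta$ with $\beta>\theta$. Put
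$$\Delta(x)=\sum_{n\le x}\Lambda(n)-x,\qquad \Theta=\sup\bigl(\{\theta\}\cup\{\beta:\zeta(\rho)=0\}\bigr).$$
For any function $\eta:[0,\infty)\to[0,1-\theta]$, put
$$\omega_\eta(x)=\inf_{t\ge1}\bigl(\eta(t)\log x+\log t\bigr),\qquad \eta_*=\inf_{t\ge1}\eta(t).$$

**Theorem 1** (Révész [R4, Theorems 5 and 6]). *Let $0<\varepsilon<1$.*

*(a) Suppose that $\beta\le1-\eta(|\gamma|)$ for all zeros with $|\gamma|\ge1$, and $\beta\le1-\eta_*$ for all other zeros. Then*
$$\Delta(x)\ll x\,e^{-(1-\varepsilon)\omega_\eta(x)}.$$

*(b) Suppose that $\eta(e^v)$ is convex for $v\ge0$, and that there are zeros with $\beta\ge1-\eta(\gamma)$ and $\gamma$ arbitrarily large. Then*
$$\Delta(x)=\Omega\bigl(x\,e^{-(1+\varepsilon)\omega_\eta(x)}\bigr).$$

This statement makes two points about low zeros explicit.

- In (a), the condition on $|\gamma|<1$ is automatic if $\eta_*=0$, or if $\eta$ is nonincreasing and $\sigma>1-\eta(|t|)$ is zero-free. Broucke [B2] noted that the statement in [R4] overlooks these zeros. The condition costs nothing: by (5) below, it is implied by the conclusion for all $\varepsilon$.
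- In (b), Révész writes "infinitely many zeros". His proof works with $t\ge1$ and $\eta(1)<1-\theta$, which forces their ordinates to be unbounded.

The difficult case is $\Theta=1$. There we prove a stronger result in terms of Pintz's function
$$\omega(x)=\inf_\rho\bigl((1-\beta)\log x+\log\langle\gamma\rangle\bigr).$$
Révész writes $\log|\rho|$ for $\log\langle\gamma\rangle$. The difference is $O(1)$ when $\beta\ge1/2$.

**Theorem 2.** *Suppose that $\Theta=1$, and let $0<\varepsilon<1$. The following hold for all large $x$.*

*(a) With a constant $C$ depending only on the system,*
$$\Delta(x)\ll x(\log x)^C\exp\Bigl(-\omega(x)+C\frac{\omega(x)^2}{\log x}\Bigr)\ll x\,e^{-(1-\varepsilon)\omega(x)}.$$

*(b) We have*
$$\int_x^{x^{1+\varepsilon}}\frac{|\Delta(y)|}{y^2}\,dy\ \ge\ e^{-(1+\varepsilon)\omega(x)}.$$

This also gives the bounds in terms of $\omega$ in [R4, Theorems 9 and 11], including the localization of the large values.

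### Previous work

For the ordinary primes, Ingham [I] proved the upper bound with $\frac12-\varepsilon$ in place of $1-\varepsilon$. Turán [Tu] proved the first converse, using power sums. Pintz [P1, P2] obtained the sharp forms of both.

Révész's proof of Theorem 1(a) uses an explicit formula on specially constructed contours [R1] and a Carlson-type zero-density theorem [R3]. Other such density theorems are in [BD, B1, PR]. His proof of Theorem 1(b) uses the upper bound, the density theorem again, a local density theorem [R2], Turán's second main theorem and a convex hull construction.

Johnston [J], for the ordinary primes, and Broucke [B2], for Beurling primes and regular $\eta$, replaced the $\varepsilon$ in the upper bound by an explicit secondary term. Both use the explicit formula and a density theorem. Theorem 2(a) has the shape of their bounds, but does not recover their constants.

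### What is new

The contribution is the proof. It uses none of the results just listed, and its two halves are independent of each other. Beyond basic complex analysis, it needs only the Borel–Carathéodory inequality, Mellin inversion and Plancherel's theorem.

In each half we take the tail of a Dirichlet series or integral and multiply it by $\zeta$. This removes the poles at the zeros. Cauchy's formula (Lemma 2) then carries an estimate from $\sigma>1$ to the neighbourhood of the zeros, at negligible cost. The tail of $1/\zeta$ gives the upper bound, and the tail of the Mellin transform of $\Delta$ gives the lower bound.

The ingredients have classical sources. Lemma 1 is Landau's local factorization [Ti, §3.9]. Section 4 uses the mollifier behind Carlson's theorem, with an identity and a mean square argument of Gallagher [G1, G2]. Pintz cancels poles by a factor $\zeta$ in his lower bounds for $\sum_{n\le x}\mu(n)$; see [P3]. For $\Delta$, that device produces the factor $\zeta'(\rho)$, which may be tiny or zero. We avoid this by applying the argument principle on a small circle about $\rho$, chosen by a minimum modulus argument in the style of Cartan. This step replaces the power sums.

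## 2. Standard estimates

This section is textbook material, included for completeness. Implied constants may depend on the system and on fixed parameters such as $\varepsilon$, but never on $x$. Put
$$A=\frac1{1-\theta},\qquad a=\frac{1+\theta}2,\qquad L=\log x,\qquad Z(s)=\Bigl(1-\frac1s\Bigr)\zeta(s).$$
Then $Z$ is holomorphic for $\sigma>\theta$, has the same zeros as $\zeta$, and satisfies $Z(1)=\kappa$.

Since $N(y)\ll y$, $\Lambda(n)\le\log n$ and $|\mu(n)|\le1$, we have, for $y\ge1$ and $1<\sigma\le2$,
$$\Delta(y)\ll y\log 2y,\qquad |\zeta(s)|^{\pm1}\ll\frac1{\sigma-1},\qquad \frac{\zeta'}{\zeta}(s)\ll\frac1{(\sigma-1)^2}.\tag{1}$$
Axiom A also gives
$$N(ye^{1/T})-N(y)\ll y/T\qquad(T\ge1,\ y\ge T^A).\tag{2}$$

**Growth.** Fix $b>\theta$. For $\sigma\ge b$ and $y\ge1$, partial summation gives
$$\zeta(s)=\sum_{n\le y}n^{-s}+\frac{\kappa y^{1-s}}{s-1}+O\bigl(\langle t\rangle y^{\theta-\sigma}\bigr).$$
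Taking $y=\langle t\rangle^A$, and using Cauchy's estimate for the derivative, we get
$$Z(s)\ll\langle t\rangle^{A\max(0,1-\sigma)}\log\langle t\rangle,\qquad Z(s),\,Z'(s)\ll\langle t\rangle\qquad(\sigma\ge b).\tag{3}$$

**A weak zero-free region.** Every zero satisfies
$$1-\beta\gg\ell^{-9},\qquad\text{where }\ell=\log\langle\gamma\rangle.\tag{4}$$
Indeed, $\beta\le1$ by the Euler product. If (4) fails, there are zeros and numbers $d>1-\beta$ with $d\ell^9\to0$. These zeros eventually have $|\gamma|\gg1$, because $Z(1)\ne0$. By (3) and Cauchy's estimate, $Z'\ll\ell^2$ between $\rho$ and $1+d+i\gamma$. The usual consequence of $3+4\cos u+\cos2u\ge0$ now gives the contradiction
$$1\le\zeta(1+d)^3|\zeta(1+d+i\gamma)|^4|\zeta(1+d+2i\gamma)|\ll d^{-3}(d\ell^2)^4\ell\to0 .$$

**The Mellin transform.** For $\sigma>1$,
$$H(s):=-\frac{Z'}{Z}(s)-1-\frac1s=-\frac{\zeta'}{\zeta}(s)-\frac s{s-1}=s\int_1^\infty\Delta(y)y^{-s-1}\,dy.\tag{5}$$
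In particular, if $\Delta(y)\ll y^b$ for some real $b$, then no zero has $\beta>b$. This is Phragmén's observation.

**Smoothing.** Fix a smooth $\chi\ge0$, supported in $[0,1]$, with integral $1$. For $1\le T\le x^{1-\theta}$, integration by parts gives
$$K(s):=\frac{x^s}{s}\int_0^1e^{sv/T}\chi(v)\,dv\ll\frac{x^\sigma}{\langle t\rangle}\Bigl(1+\frac{|t|}T\Bigr)^{-6}\tag{6}$$
in any fixed strip $0<b\le\sigma\le2$. The function $K$ is the Mellin transform of a smooth weight that decreases from $1$ to $0$ on $[x,xe^{1/T}]$. Also $K(1)=x+O(x/T)$. Mellin inversion, (2) and the residue at $1$ therefore give
$$\Delta(x)=-\frac1{2\pi i}\int_{\mathcal C}\frac{\zeta'}{\zeta}(s)K(s)\,ds+O\Bigl(\frac{xL}T\Bigr).\tag{7}$$
Here $\mathcal C$ is an upward contour passing to the left of $1$ and to the right of all zeros. We require $\zeta'/\zeta\ll\langle t\rangle$ between $\mathcal C$ and $\sigma=2$ as $|t|\to\infty$.

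**The case $\Theta<1$.** Fix $b\in(\Theta,1)$. Apply Borel–Carathéodory to $\log(Z(s)/Z(2+it_0))$ on the disc with centre $2+it_0$ and radius $2-(b+\Theta)/2$. By (3), this gives $Z'/Z\ll\log\langle t\rangle$ for $b\le\sigma\le2$. Now (7), with $T=x^{1-\theta}$ and $\mathcal C$ the line $\sigma=b$, gives von Koch's bound
$$\Delta(x)\ll x^bL^2\qquad(\Theta<b<1).\tag{8}$$

## 3. Two lemmas

In Sections 3–5 we assume that $\Theta=1$ and that $x$ is large. Put
$$\omega=\omega(x),\qquad T=e^\omega,\qquad r=\omega/L,\qquad Q=LT^r,$$
so that $x^r=T$. There are zeros with $\beta$ arbitrarily close to $1$, so $r\to0$. By (4), $\omega\gg L^{1/10}$. Hence
$$r\ge1/L,\qquad T=x^{o(1)},\qquad Q=T^{o(1)}.\tag{9}$$
Thus factors $Q^{O(1)}$ are harmless. By the definition of $\omega$,
$$x^{1-\beta}\langle\gamma\rangle\ge T\quad\text{for every zero, with equality for some zero.}\tag{10}$$
Equality is attained because the zeros with $x^{1-\beta}\langle\gamma\rangle\le2T$ have $\beta\ge a$ and $|\gamma|\le2T$, and so are finite in number.

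**Lemma 1.** *Let $s_0=1+r+it_0$ with $|t_0|\le T$. Let $\rho_1,\dots,\rho_m$ be the zeros in $|s-s_0|\le6r$, with multiplicity. Then $|Z(s_0)|\gg L^{-2}$, and on $|s-s_0|\le3r$ we have*
$$Z(s)=Z(s_0)\,e^{g(s)}\prod_{j=1}^m\frac{s-\rho_j}{s_0-\rho_j},$$
*where $g$ is holomorphic and $m,\ |g(s)|,\ r|g'(s)|\ll\log Q$.*

*Proof.* By (1), $|Z(s_0)|\gg r^2\ge L^{-2}$. So (3) gives $|Z(s)/Z(s_0)|\le Q^{C}$ on $|s-s_0|\le18r$, for some constant $C$. The holomorphic function
$$f(s)=\frac{Z(s)}{Z(s_0)}\prod_{j=1}^m\frac{s_0-\rho_j}{s-\rho_j}$$
satisfies $|f|\le2^{-m}Q^C$ on the boundary of this disc, and hence inside it. Since $f(s_0)=1$, we get $m\ll\log Q$. On $|s-s_0|\le6r$ we can write $f=e^g$, with $g(s_0)=0$ and $\operatorname{Re}g\le C\log Q$. Borel–Carathéodory gives the bounds for $g$ and $g'$. ∎

**Lemma 2.** *Fix $B\ge0$ and $\lambda\ge2$, and put $c=1+\lambda r$. Suppose that $F$ is holomorphic and $F(s)\ll T^B\langle t\rangle^2$ on $a\le\sigma\le c$. Then, for $1-2r\le\sigma\le1+r$,*
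$$F(s)\ll Q^{O(1)}\int_{-\infty}^\infty|F(c+iv)|\,e^{-(v-t)^2}\,dv+\frac{\langle t\rangle^2}{T^4}.$$

*Proof.* Put $\nu=2(B+4)/(1-a)$. By Cauchy's formula,
$$F(s)=\frac1{2\pi i}\Bigl(\int_{(c)}-\int_{(a)}\Bigr)F(w)\,\frac{T^{\nu(w-s)}}{w-s}\,e^{(w-s)^2}\,dw .$$
On $\operatorname{Re}w=c$, the fraction has modulus at most $T^{\nu(\lambda+2)r}/r\le Q^{O(1)}$. On $\operatorname{Re}w=a$ it is $\ll T^{-B-4}$, because $\sigma-a\ge(1-a)/2$. On both lines $e^{(w-s)^2}\ll e^{-(v-t)^2}$, where $v=\operatorname{Im}w$. ∎

## 4. The upper bound: proof of Theorem 2(a)

By (9), it suffices to show that $\Delta(x)\ll Q^{O(1)}x/T$.

**The contour.** In (7), take for $\mathcal C$ the curve
$$\sigma=\sigma(t)=1+\frac1L-\frac1L\max\Bigl(0,\log\frac T{\langle t\rangle}\Bigr).$$
It lies in $1-r\le\sigma\le1+r$. By (10), every zero has $\beta\le\sigma(\gamma)-1/L$. Also $\sigma(0)\le1-1/L$. Since $\sigma(t)$ is $1$-Lipschitz, $\mathcal C$ stays at distance at least $1/(2L)$ from all zeros and from the pole. On $\mathcal C$ we therefore have
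$$\frac{\zeta'}{\zeta}(s)\ll L^2,\qquad K(s)\ll\frac xT\Bigl(1+\frac{|t|}T\Bigr)^{-6}.\tag{11}$$
The first bound follows from Lemma 1 with $t_0=t$ when $\langle t\rangle\le T$, and from (1) otherwise. The second follows from (6), since $x^{\sigma(t)}\le ex\langle t\rangle/T$.

**The mollifier.** Put
$$Y=3T^A,\qquad M(s)=\sum_{n\le Y}\mu(n)n^{-s},\qquad G=1-\zeta M.$$
Then
$$\frac{\zeta'}{\zeta}=\frac{\zeta'}{\zeta}\,G^2+\zeta'M\,(2-\zeta M).$$
The last term has no poles at the zeros, so its integral in (7) can be moved from $\mathcal C$ to the line $\sigma=a$. There the term is $\ll Y^2\langle t\rangle^2$ by (3). By (6) and (9), it contributes $\ll x^aY^2T^2\ll x/T$. In view of (11), it remains to prove that
$$\int_{\mathcal C}|G(s)|^2\Bigl(1+\frac{|t|}T\Bigr)^{-6}|ds|\ll Q^{O(1)}.\tag{12}$$

**Moving to $\sigma>1$.** Apply Lemma 2, with $B=A$ and $c=1+2r$, to
$$F=(1-1/s)\,G=1-1/s-ZM.$$
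On $\mathcal C$ we have $|G|\ll L|F|$. On $\sigma=c$ we have $Z\ll L$ and $F=ZR$, where
$$R(s)=\sum_{n>Y}\mu(n)n^{-s}.$$
Lemma 2 and Cauchy–Schwarz thus give, for $s\in\mathcal C$,
$$|G(s)|^2\ll Q^{O(1)}\Bigl(\int_{-\infty}^\infty|R(c+it+iv)|^2e^{-v^2}\,dv+\frac{\langle t\rangle^4}{T^8}\Bigr).$$
Insert this in (12), integrate over $t$ first, and split the $t$-axis into intervals of length $T$. Then (12) follows once we show that
$$\int_{t_0}^{t_0+T}|R(c+it)|^2\,dt\ll L\qquad\text{uniformly for }t_0\in\mathbb R.\tag{13}$$

**The mean square.** Consider
$$S(u)=T\sum_{\substack{n>Y\\ u<\log n\le u+1/T}}\mu(n)n^{-c-it_0}.$$
This vanishes unless $e^u\ge T^A$, and then $S(u)\ll e^{-2ru}$ by (2). So $\int|S|^2\ll1/r\le L$. Moreover,
$$\int_{-\infty}^\infty S(u)e^{-iut}\,du=R(c+it_0+it)\,\frac{e^{it/T}-1}{it/T}.$$
The last factor has modulus at least $1/2$ for $0\le t\le T$. Plancherel's theorem gives (13). ∎

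## 5. The lower bound: proof of Theorem 2(b)

By (10), choose a zero $\rho$ with $x^{1-\beta}\langle\gamma\rangle=T$. Then $1-r\le\beta\le1$ and $\langle\gamma\rangle\le T$. Put $\lambda=3/\varepsilon$, $c=1+\lambda r$, and
$$J=\int_x^\infty\frac{|\Delta(y)|}{y^2}\Bigl(\frac xy\Bigr)^{\lambda r}dy,\qquad E(s)=H(s)-s\int_1^x\Delta(y)y^{-s-1}\,dy .$$
By (5), $E$ differs from $-Z'/Z$ by a function holomorphic in $\sigma>\theta$. We shall bound $E$ in terms of $J$ on a circle about $\rho$.

**An upper bound for $ZE$ near $\rho$.** The function $F(s)=x^{s-1}Z(s)E(s)$ is holomorphic for $\sigma>\theta$. On $a\le\sigma\le c$, we have $ZH\ll\langle t\rangle$ by (3), and $|(x/y)^{s-1}|\le T^\lambda$ for $1\le y\le x$. Together with (1), this gives
$$F(s)\ll L^2T^\lambda\langle t\rangle^2\ll T^{\lambda+1}\langle t\rangle^2.$$
On $\sigma=c$ we have $E(s)=s\int_x^\infty\Delta(y)y^{-s-1}dy$, so $F(c+iv)\ll L\langle v\rangle J$. Lemma 2 gives
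$$F(s)\ll Q^{O(1)}\langle\gamma\rangle\,(J+T^{-3})\qquad(|s-\rho|\le r).\tag{14}$$

**A circle on which $Z$ is not small.** Apply Lemma 1 with $t_0=\gamma$. Its disc $|s-s_0|\le3r$ contains the disc $|s-\rho|\le r$. Put $d_j=|\rho_j-\rho|$ and $h_0=\varepsilon r/2$. For every real $d$,
$$\frac1{h_0}\int_0^{h_0}\log|h-d|\,dh\ge\log\frac{h_0}{2e},$$
the minimum being at $d=h_0/2$. Summing over $d=d_j$, we find $h\in(0,h_0)$ with
$$\prod_{j=1}^m|h-d_j|\ge\Bigl(\frac{h_0}{2e}\Bigr)^m.$$
On the circle $|s-\rho|=h$ we have $|s-\rho_j|\ge|h-d_j|$. Since $|s_0-\rho_j|\le6r$, Lemma 1 shows that on this circle
$$|Z(s)|\ge|Z(s_0)|\,e^{-|g(s)|}\Bigl(\frac{\varepsilon}{24e}\Bigr)^m\ge Q^{-O(1)}.\tag{15}$$

**The argument principle.** The circle encloses at least one zero. On it, $E=x^{1-s}F/Z$ and $|x^{1-s}|\le x^{1-\beta}T^{\varepsilon/2}$. By (14), (15) and the choice of $\rho$,
$$1\le\Bigl|\frac1{2\pi i}\oint_{|s-\rho|=h}E(s)\,ds\Bigr|\ll Q^{O(1)}\,T^{1+\varepsilon/2}\,(J+T^{-3}).$$
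Since $Q=T^{o(1)}$, it follows that $J\ge2T^{-1-\varepsilon}$ for large $x$. By (1), the range $y>x^{1+\varepsilon}$ contributes to $J$ only
$$\ll\int_{\varepsilon L}^\infty(L+u)e^{-\lambda ru}\,du\ll L^2T^{-3}.$$
So the range $x\le y\le x^{1+\varepsilon}$ contributes at least $T^{-1-\varepsilon}$. As $(x/y)^{\lambda r}\le1$ there, the proof is complete. ∎

Apply Theorem 2(b) with $\varepsilon/2$, and use $L=T^{o(1)}$. For every large $x$, we obtain
$$|\Delta(y)|\ge y\,e^{-(1+\varepsilon)\omega(x)}\qquad\text{for some }y\in[x,x^{1+\varepsilon}].\tag{16}$$
Since $\omega(y)\ge\omega(x)$, replacing $x$ by $x^{1/(1+\varepsilon)}$ gives the localized statement [R4, Theorem 11].

## 6. Proof of Theorem 1

Directly from its definition, $\omega_\eta$ is nondecreasing and
$$\eta_*\log x\le\omega_\eta(x)\le(\eta_*+o(1))\log x.$$

**(a)** The hypothesis gives $\Theta\le1-\eta_*$. If $\Theta<1$, then
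$$xe^{-(1-\varepsilon)\omega_\eta(x)}\ge x^{\Theta+\varepsilon(1-\Theta)+o(1)},$$
and (8) suffices.

If $\Theta=1$, the zero attaining $\omega(x)$ has $\beta\ge1-r\to1$. By (4), it has $|\gamma|\ge1$ for large $x$. Therefore
$$\omega(x)\ge\eta(|\gamma|)\log x+\log|\gamma|\ge\omega_\eta(x),$$
and Theorem 2(a) applies.

**(b)** The function $f(v)=\eta(e^v)$ is convex and bounded on $[0,\infty)$. So it is nonincreasing, with limit $\eta_*$.

If $\eta_*>0$, some zero has $\beta>1-(1+\varepsilon)\eta_*$. By (5), $\Delta(x)$ is not $O(x^{1-(1+\varepsilon)\eta_*})$. This suffices, because $\omega_\eta(x)\ge\eta_*\log x$.

If $\eta_*=0$, then $\Theta=1$. Take one of the given zeros, with $v=\log\gamma>0$. Since $f(v)\ge1-\beta>0$ and $f$ tends to $0$, a supporting line to $f$ at $v$ has negative slope. Write that slope as $-1/\log x$. Then
$$f(w)\log x+w\ge f(v)\log x+v\qquad(w\ge0).$$
Taking $w=0$ shows that $x\ge\gamma$. Taking the infimum over $w$ shows that
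$$\omega_\eta(x)\ge(1-\beta)\log x+\log\gamma\ge\omega(x)-\log3.$$
For large $\gamma$, (16) therefore gives $y\ge x\ge\gamma$ with
$$|\Delta(y)|\gg y\,e^{-(1+\varepsilon)\omega_\eta(x)}\ge y\,e^{-(1+\varepsilon)\omega_\eta(y)}.$$
Since $\gamma$ can be arbitrarily large, the theorem follows. ∎

## 7. A complement: both signs

Theorem 1(b) is quoted in [B2] with $\Omega_\pm$, as in Pintz's original theorem. In the main case $\eta_*=0$, this follows by using the next result in place of (16).

**Proposition 3.** *Suppose that $\Theta=1$ and $0<\varepsilon<1$. For every large $x$ and each choice of sign, there is $y\in[x,x^{1+\varepsilon}]$ with $\pm\Delta(y)\ge ye^{-(1+\varepsilon)\omega(x)}$.*

*Proof.* Keep the notation of Section 3. Put $\delta=\varepsilon/10$ and $D(u)=e^{-u}\Delta(e^u)$, so that $D(u)\ll1+u$. Apply Theorem 2(b) at $x^{1+2\delta}$, with $\delta$ in place of $\varepsilon$. Since $\omega(x^{1+2\delta})\le(1+2\delta)\omega$, there is $u_0\in[(1+2\delta)L,(1+4\delta)L]$ with
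$$\int_{u_0}^{u_0+1}|D(u)|\,du\ge T^{-1-5\delta}.$$
The interval $I=[(1-\delta)u_0,(1+\delta)u_0]$ lies in $[L,(1+\varepsilon)L]$.

Let $k=\lceil\sqrt{L\omega}\,\rceil$, so that $\omega=o(k)$ and $k=o(L)$. Put $p(z)=ze^{1-z}$ and $W(u)=p(u/u_0)^k$ for $u\ge0$. Then $0\le W\le1$, and $W\ge e^{-k/u_0}\ge\frac12$ on $[u_0,u_0+1]$. Outside $I$ we have $p(u/u_0)\le q$ for some $q=q(\delta)<1$. Hence
$$\int_{[0,\infty)\setminus I}|D|W\ll q^{k-1}\int_0^\infty(1+u)\,p(u/u_0)\,du\ll q^kL^2\ll T^{-2}.$$

By (5), the Laplace transform of $D$ is $\Phi(z)=H(1+z)/(1+z)$, which is holomorphic near $0$. As $k/u_0\to0$, Cauchy's estimate gives, for some constant $C$,
$$\Bigl|\int_0^\infty DW\Bigr|=\Bigl(\frac e{u_0}\Bigr)^k\bigl|\Phi^{(k)}(k/u_0)\bigr|\ll\Bigl(\frac{Ck}L\Bigr)^k\ll T^{-2}.$$
Thus $\int_IDW\ll T^{-2}$, whereas $\int_I|D|W\ge\frac12T^{-1-5\delta}$. It follows that $\int_I\max(\pm D,0)\ge\frac15T^{-1-5\delta}$ for both signs. Since $|I|\le L=T^{o(1)}$, the proposition follows. ∎

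## References

[B1] F. Broucke, *On zero-density estimates for Beurling zeta functions*, arXiv:2409.10051.

[B2] F. Broucke, *On the connection between zero-free regions and the error term in the Prime Number Theorem*, arXiv:2507.13780.

[BD] F. Broucke and G. Debruyne, *On zero-density estimates and the PNT in short intervals for Beurling generalized numbers*, arXiv:2211.08716.

[G1] P. X. Gallagher, *Bombieri's mean value theorem*, Mathematika 15 (1968), 1–6.

[G2] P. X. Gallagher, *A large sieve density estimate near $\sigma=1$*, Invent. Math. 11 (1970), 329–339.

[I] A. E. Ingham, *The Distribution of Prime Numbers*, Cambridge University Press, 1932.

[J] D. R. Johnston, *Zero-density estimates and the optimality of the error term in the prime number theorem*, arXiv:2411.13791.

[P1] J. Pintz, *On the remainder term of the prime number formula II. On a theorem of Ingham*, Acta Arith. 37 (1980), 209–220.

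[P2] J. Pintz, *Distribution of zeta zeros and the oscillation of the error term of the prime number theorem*, Proc. Steklov Inst. Math. 296 (2017), 198–210.

[P3] J. Pintz, *Oscillation of partial sums of the Möbius function and zeros of Riemann's zeta function*, arXiv:2608.24878.

[PR] J. Pintz and Sz. Gy. Révész, *New zero-density estimates for the Beurling $\zeta$ function*, arXiv:2407.12746.

[R1] Sz. Gy. Révész, *A Riemann–von Mangoldt-type formula for the distribution of Beurling primes*, Math. Pannon. 27 (2021), 204–232.

[R2] Sz. Gy. Révész, *Density estimates for the zeros of the Beurling $\zeta$ function in the critical strip*, Mathematika 68 (2022), 1045–1072.

[R3] Sz. Gy. Révész, *The Carlson-type zero-density theorem for the Beurling zeta function*, arXiv:2209.01689.

[R4] Sz. Gy. Révész, *The method of Pintz for the Ingham question about the connection of distribution of $\zeta$-zeros and order of the error in the PNT in the Beurling context*, Michigan Math. J.; arXiv:2207.00665.

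[Ti] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.

[Tu] P. Turán, *On the remainder-term of the prime-number formula II*, Acta Math. Acad. Sci. Hungar. 1 (1950).
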